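# Ping-pong on flags and a short proof of selflessness for lattices in $\mathrm{PSL}_d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vigdorovich proved that the reduced C\*-algebra of a cocompact lattice in $\mathrm{PSL}_3$ over a local field of characteristic zero is selfless. We give a short elementary proof, valid for all lattices in $\mathrm{PSL}_d$ over any local field. It consists of a ping-pong game on complete flags and one explicit isometry $\ell^2(\Gamma)\to\ell^2(\Gamma*\mathbb Z)$. The ping-pong step answers a question of Le Bars, Leibtag and Vigdorovich. We also reprove Vigdorovich's linear bound for mixed identities, without exponential mixing.

## 1. Introduction

Throughout, $K$ is a local field, $d\ge2$, and $G=\mathrm{PSL}_d(K)$.

Let $\Gamma$ be a nontrivial group and let $A=C_r^*(\Gamma)$, with its canonical trace $\tau$. Following Robert [R2, Definition 2.1], $A$ is *selfless* if the reduced free product $(A,\tau)*(A,\tau)=C^*_r(\Gamma*\Gamma)$ has a trace-preserving embedding into a norm ultrapower $A^{\mathcal U}$ that restricts to the diagonal embedding on the first factor.

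**Theorem A.** *Let $\Gamma$ be a lattice in $G$ and let $A=C_r^*(\Gamma)$. Then:*

1. *$A$ has stable rank one.*
2. *$A$ has strict comparison.*
3. *$A$ is selfless.*
4. *The Jiang–Su algebra $\mathcal Z$ embeds unitally in $A$, uniquely up to approximate unitary equivalence.*
5. *$\mathrm{Cu}(A)\cong \mathrm V(A)\sqcup(0,\infty]$.*

For $d=3$, $\operatorname{char}K=0$ and $\Gamma$ cocompact, this is the main theorem of Vigdorovich [V1, Theorem 1.1]. There the semigroup in (5) is written $\mathrm V(A)\sqcup[0,\infty]$; we count its zero only once. Statement (3) is the substance, and the others follow from it by general theory.

### Previous proofs

The proof in [V1] uses the criterion of Amrutam, Gao, Kunnawalkam Elayavalli and Patchell [AGKP]. It needs the rapid decay theorems of Lafforgue and of Ramagge–Robertson–Steger, quantitative projective dynamics, and exponential mixing.

The simplest later route that we know is Ozawa's [O]. He introduced a combinatorial property $\mathrm P_{\mathrm{PHP}}$ and verified it for Zariski-dense subgroups of $\mathrm{PSL}_d(\mathbb R)$. From it he builds an isometry in an ultrapower, and the universal property of Toeplitz–Pimsner algebras then gives selflessness [O, Theorems 13 and 14]. Vigdorovich [V2] extended this to all nontrivial linear groups with trivial amenable radical, so the statement of Theorem A is known. Klisse and Pagliero [KP] have a criterion that replaces Toeplitz–Pimsner algebras by a universal algebra of Hasegawa.

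Le Bars, Leibtag and Vigdorovich [LLV] isolated a ping-pong property called *transversal contractivity*. Building on an idea of de la Harpe [H], they proved it for type-preserving cocompact lattices of $\tilde A_2$-buildings, and noted that a similar argument applies to $\mathrm{SL}_3(\mathbb Z)$. They deduce selflessness from Ozawa's theorem. They leave open whether lattices have this property when $d\geq4$.

### What is new

Our proof has two steps, both proved from scratch.

* **Every lattice in $G$ is transversely contractive** (Proposition 4). This settles the case $d\ge4$ left open in [LLV]. The proof uses linear algebra and Poincaré recurrence. It needs neither Zariski density nor an existence theorem for proximal elements.
* **Ping-pong gives an explicit norm inequality** between $\Gamma$ and $\Gamma*\mathbb Z$ (Proposition 5). Its proof is a short computation with probability measures. It replaces rapid decay, Toeplitz–Pimsner algebras and Hasegawa's algebra, and uses no free probability.

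The proof also shows more than selflessness: a sequence of group retractions $\Gamma*\mathbb Z\to\Gamma$ converges strongly, as stated in (4.1).

Sections 2–4 prove Theorem A. Section 5, which is not needed for it, reproves the other theorem of [V1].

## 2. Ping-pong on flags

Let a group $\Gamma$ act on a set $X$, and let $F\subset\Gamma$ be finite. An *$F$-triple* consists of an element $g\in\Gamma$ and nonempty sets $W_+,W_-\subset X$ such that:

* **(P1)** $g(X\setminus W_-)\subset W_+$, or equivalently $g^{-1}(X\setminus W_+)\subset W_-$.
* **(P2)** The $2|F|$ sets $hW_\varepsilon$, for $h\in F$ and $\varepsilon=\pm$, are pairwise disjoint.

The existence of an $F$-triple for every $F$ is transversal contractivity [LLV, Definition 1.3]. We identify the signs $\pm$ with $\pm1$.

In this section $\Gamma$ is a lattice in $G$, and $X$ is the compact space of complete flags
$$V=(0=V_0\subset V_1\subset\dots\subset V_d=K^d).$$
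We view $G\subset\mathrm{PGL}_d(K)$ inside the compact metrizable space $\mathbb P(M_d(K))$ of nonzero matrices up to scalars. Limits of group elements are taken there.

For a line $p$ contained in a hyperplane $H$ of $K^d$, put
$$Z(p,H)=\{V\in X:\ p\subset V_i\subset H\text{ for some }i\}.$$
This set is nonempty and compact, and $hZ(p,H)=Z(hp,hH)$. Such sets come from the theory of Anosov representations, where they are examples of balanced thickenings [GW, KLP]. Repelling hyperplanes in projective space always meet when $d\ge3$. The sets $Z(p,H)$, by contrast, are small enough to be disjoint and still large enough for ping-pong.

**Lemma 1.**

(a) *If $p\not\subset H'$ and $p'\not\subset H$, then $Z(p,H)\cap Z(p',H')=\emptyset$.*

(b) *Let $p_+\subset H_+$ and $p_-\subset H_-$, and let $g_n\in G$. Suppose that $g_n$ converges to a rank-one matrix with image $p_+$ and kernel $H_-$, and that $g_n^{-1}$ converges to one with image $p_-$ and kernel $H_+$. If $W_\pm\supset Z(p_\pm,H_\pm)$ are open, then $g_n(X\setminus W_-)\subset W_+$ for all large $n$.*

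*Proof.* (a) Suppose that $p\subset V_i\subset H$ and $p'\subset V_j\subset H'$. If $i\le j$ then $p\subset H'$, and if $j\le i$ then $p'\subset H$.

(b) Suppose not. After passing to a subsequence, there are flags $V^n$ with
$$V^n\to V\notin Z(p_-,H_-),\qquad g_nV^n\to V'\notin Z(p_+,H_+).$$
For every $i$,
$$V_i\not\subset H_-\ \Longrightarrow\ p_+\subset V_i',\qquad\qquad V_i'\not\subset H_+\ \Longrightarrow\ p_-\subset V_i.\tag{2.1}$$
Indeed, a vector $v\in V_i\setminus H_-$ is a limit of vectors $v_n\in V^n_i$, and the lines $g_n(Kv_n)$ converge to $p_+$. The second implication is symmetric.

Let $i$ be least with $V_i\not\subset H_-$, so that $V_i\cap H_-=V_{i-1}$. Then $p_-\not\subset V_i$, since otherwise $p_-\subset V_{i-1}\subset H_-$. Now (2.1) gives $p_+\subset V'_i\subset H_+$, a contradiction. ∎

**Lemma 2.** *Given finitely many nonscalar matrices, there is a basis of $K^d$ in which each of them has all four corner entries nonzero.*

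*Proof.* Let $h$ be nonscalar, and choose $v$ with $v$ and $hv$ linearly independent. In a basis that begins with $v$ and ends with $hv-v$, the entries $(1,1)$ and $(d,1)$ of $h$ equal $1$. Exchanging these two basis vectors does the same for $(d,d)$ and $(1,d)$.

Hence, for $i,j\in\{1,d\}$, the polynomial $k\mapsto(\operatorname{adj}(k)\,h\,k)_{ij}$ on $M_d(K)$ is nonzero. Since $K$ is infinite, there is a $k$ at which none of these finitely many polynomials vanishes and $\det k\ne0$. Take the columns of $k$ as the basis. ∎

Given a basis $e_1,\dots,e_d$, with coordinates $x_1,\dots,x_d$, put
$$p_+=Ke_1,\quad H_+=\{x_d=0\},\qquad p_-=Ke_d,\quad H_-=\{x_1=0\},\qquad Z_\pm=Z(p_\pm,H_\pm).$$
Fix $t\in K$ with $|t|>1$, and let $a=\operatorname{diag}(t,1,\dots,1,t^{-1})\in G$. The next lemma uses a recurrence argument that goes back to Selberg.

**Lemma 3.** *For any basis and any open sets $W_\pm\supset Z_\pm$, some $g\in\Gamma$ satisfies* (P1).

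*Proof.* Let $O$ be a symmetric neighbourhood of $e$ in $G$. By Poincaré recurrence on $G/\Gamma$, we have $a^mO\Gamma\cap O\Gamma\neq\emptyset$ for infinitely many $m>0$. For these $m$, the set $Oa^mO$ meets $\Gamma$.

Shrinking $O$, we obtain $g_n=u_na^{m_n}v_n\in\Gamma$ with $u_n,v_n\to e$ and $m_n\to\infty$. Then $g_n$ and $g_n^{-1}$ converge to the matrix units $E_{11}$ and $E_{dd}$ respectively. Apply Lemma 1(b). ∎

**Proposition 4.** *The action of $\Gamma$ on $X$ has an $F$-triple for every finite $F\subset\Gamma$.*

*Proof.* Choose a basis by applying Lemma 2 to $F^{-1}F\setminus\{e\}$. For distinct pairs $(h,\varepsilon)$ and $(h',\varepsilon')$ in $F\times\{\pm\}$, we have $hp_\varepsilon\not\subset h'H_{\varepsilon'}$. When $h\ne h'$, this says that a corner entry of $h'^{-1}h$ is nonzero. When $h=h'$, it says that $p_\varepsilon\not\subset H_{-\varepsilon}$.

By Lemma 1(a), the compact sets $hZ_\varepsilon$ are pairwise disjoint. So (P2) holds for small enough open neighbourhoods $W_\pm$ of $Z_\pm$. Lemma 3 supplies $g$. ∎

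## 3. The norm inequality

In this section $\Gamma$ is any countable group acting on any set $X$. Fix a length function $|\cdot|$ on $\Gamma$ whose balls $B_N=\{h:|h|\le N\}$ are finite. For example, use word length, giving the $n$-th generator weight $n$ if $\Gamma$ is not finitely generated.

Let $\Lambda=\Gamma*\langle z\rangle$, where $z$ has infinite order. Each $w\in\Lambda$ has a unique reduced form
$$w=h_0z^{\varepsilon_1}h_1\cdots z^{\varepsilon_l}h_l,$$
where $h_i\in\Gamma$, $\varepsilon_i=\pm1$, and $(h_i,\varepsilon_{i+1})\neq(e,-\varepsilon_i)$ for $0<i<l$. Put $|w|=l+\sum_i|h_i|$. We write $\lambda_\Gamma$ and $\lambda_\Lambda$ for the left regular representations.

**Proposition 5.** *Let $N\ge1$ satisfy $B_N\ne\{e\}$, and let $(g,W_+,W_-)$ be a $B_N$-triple. Let $\rho:\Lambda\to\Gamma$ be the homomorphism that is the identity on $\Gamma$ and sends $z$ to $g$.*

(a) *If $w\neq e$ and $|w|\le N$, then $\rho(w)\ne e$.*

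(b) *For every $f=\sum_wf_w\,w\in\mathbb C[\Lambda]$,*
$$\|\lambda_\Gamma(\rho(f))\|\ \le\ \|\lambda_\Lambda(f)\|+\frac2{\sqrt N}\sum_w|f_w|\,|w|^{1/2}.$$

*Proof.* (a) This is the usual ping-pong argument. We may assume $l\ge1$. By (P2), $h_iW_{\varepsilon_{i+1}}$ is disjoint from $W_{-\varepsilon_i}$ for $0<i<l$. By (P1), $\rho(w)$ therefore maps the complement of $h_l^{-1}W_{-\varepsilon_l}$ into $h_0W_{\varepsilon_1}$. If $\rho(w)=e$, these two sets cover $X$. That is impossible, because they belong to a family of at least four disjoint nonempty sets.

(b) We put a probability measure $\mu_x$ on each fibre $\rho^{-1}(x)$, almost equivariantly, and then take square roots. This is a finitary relative of the use of almost equivariant measures on the Bass–Serre tree in the proof of [O, Theorem 1].

*The measures.* Define a cutoff on $\Gamma$ by
$$\chi(h)=\max\Big\{0,\ 1-\frac{1+|h|}N\Big\}.$$
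It is supported in $B_N$ and satisfies
$$0\le\chi\le\chi(e)=1-1/N,\qquad |\chi(sh)-\chi(h)|\le|s|/N.$$
Fix $o\in X$. For $x\in\Gamma$, let
$$D(x)=\{(h,\varepsilon)\in\Gamma\times\{\pm\}:\ xo\in hW_\varepsilon\}.$$
By (P2), at most one pair $(h,\varepsilon)\in D(x)$ has $\chi(h)\ne0$. Define probability measures $\mu_x$ on $\rho^{-1}(x)\subset\Lambda$ by the equations
$$\mu_x=\delta_x+\sum_{(h,\varepsilon)\in D(x)}\chi(h)\,\big(hz^\varepsilon\mu_{g^{-\varepsilon}h^{-1}x}-\delta_x\big)\qquad(x\in\Gamma),\tag{3.1}$$
where $\Lambda$ acts on measures by left translation. In words: if $xo\in hW_\varepsilon$, then with probability $\chi(h)$ we write down $hz^\varepsilon$ and continue with $g^{-\varepsilon}h^{-1}x$ in place of $x$. Otherwise we write down $x$ and stop.

For any family of probability measures on the fibres, the right side of (3.1) is a convex combination of probability measures on $\rho^{-1}(x)$. It defines a $(1-1/N)$-contraction on the space of such families, with the complete metric $\sup_x\|\mu_x-\mu'_x\|_1$. So (3.1) has a unique solution.

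*Almost equivariance.* For $w\in\Lambda$, put
$$\Delta(w)=\sup_{x\in\Gamma}\|\mu_{\rho(w)x}-w\mu_x\|_1.$$
Then $\Delta(w^{-1})=\Delta(w)$ and $\Delta(ww')\le\Delta(w)+\Delta(w')$.

Let $s\in\Gamma$. Since $D(sx)=\{(sh,\varepsilon):(h,\varepsilon)\in D(x)\}$, equation (3.1) gives
$$\mu_{sx}-s\mu_x=\sum_{(h,\varepsilon)\in D(x)}\big(\chi(sh)-\chi(h)\big)\,s\big(hz^\varepsilon\mu_{g^{-\varepsilon}h^{-1}x}-\delta_x\big).$$
At most two terms are nonzero, and each has norm at most $2|s|/N$. Hence $\Delta(s)\le4|s|/N$.

Next, if $y\in\Gamma$ and $yo\in W_\varepsilon$, then (3.1) reads
$$\mu_y=\tfrac1N\delta_y+\big(1-\tfrac1N\big)z^\varepsilon\mu_{g^{-\varepsilon}y},\qquad\text{so}\qquad\|\mu_y-z^\varepsilon\mu_{g^{-\varepsilon}y}\|_1\le2/N.$$
For every $x\in\Gamma$, (P1) says that this applies to $(y,\varepsilon)=(gx,+)$ or to $(y,\varepsilon)=(x,-)$. In either case $\|\mu_{gx}-z\mu_x\|_1\le2/N$. Hence $\Delta(z)\le2/N$, and by subadditivity
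$$\Delta(w)\le4|w|/N\qquad(w\in\Lambda).$$

*The isometry.* Define $J:\ell^2(\Gamma)\to\ell^2(\Lambda)$ by $J\delta_x=\sqrt{\mu_x}$. It is an isometry because the fibres of $\rho$ are disjoint. For fixed $w$, the vectors
$$\big(J\lambda_\Gamma(\rho(w))-\lambda_\Lambda(w)J\big)\delta_x=\sqrt{\mu_{\rho(w)x}}-\sqrt{w\mu_x}\qquad(x\in\Gamma)$$
are supported on the distinct fibres $\rho^{-1}(\rho(w)x)$, so they are orthogonal. Each has squared norm at most $\Delta(w)$, because $(\sqrt\alpha-\sqrt\beta)^2\le|\alpha-\beta|$. Therefore
$$\|J\lambda_\Gamma(\rho(w))-\lambda_\Lambda(w)J\|\le2\sqrt{|w|/N}.$$
Since $\|\lambda_\Gamma(\rho(f))\|=\|J\lambda_\Gamma(\rho(f))\|$, the triangle inequality gives (b). ∎

## 4. Proof of Theorem A

The lattice $\Gamma$ is countably infinite. For each large $N$, Proposition 4 gives a $B_N$-triple. Let $\rho_N:\Lambda\to\Gamma$ be the corresponding retraction. For a free ultrafilter $\mathcal U$ on $\mathbb N$, consider the unital $*$-homomorphism
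$$\sigma:\mathbb C[\Lambda]\to A^{\mathcal U},\qquad\sigma(f)=\big(\lambda_\Gamma(\rho_N(f))\big)_N.$$
By Proposition 5(b), $\sigma$ extends to $C_r^*(\Lambda)$. By Proposition 5(a), it preserves the trace. It is injective because the trace of $C_r^*(\Lambda)$ is faithful. On $A$ it is the diagonal embedding.

The subgroups $\Gamma$ and $z\Gamma z^{-1}$ generate a copy of $\Gamma*\Gamma$ in $\Lambda$. Restricting $\sigma$ to $C_r^*(\Gamma*\Gamma)$ shows that $A$ is selfless, which is (3).

The other statements follow, exactly as in [V1, §7], from three general results.

* A selfless C\*-algebra with a faithful trace is simple, has stable rank one and strict comparison, and has that trace as its unique 2-quasitracial state [R2, Theorem 3.1]. This gives (1) and (2).
* Let $B$ be a unital, simple, infinite-dimensional C\*-algebra with stable rank one, strict comparison and a unique 2-quasitracial state. Then $\mathcal Z$ embeds unitally in $B$, uniquely up to approximate unitary equivalence [R1, Proposition 6.3.1]. This gives (4).
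* If such a $B$ is separable, then $\mathrm{Cu}(B)\cong\mathrm V(B)\sqcup(0,\infty]$; see [T] and [AGKP, §1.3]. This gives (5). ∎

Since $\sigma$ is isometric for every $\mathcal U$, we have also proved that
$$\lim_{N\to\infty}\|\lambda_\Gamma(\rho_N(f))\|=\|\lambda_{\Gamma*\mathbb Z}(f)\|\qquad\text{for all }f\in\mathbb C[\Gamma*\mathbb Z].\tag{4.1}$$

## 5. The linear bound for mixed identities

In [V1], selflessness is deduced from a quantitative statement of independent interest [V1, Theorem 1.2]. It too follows quickly from Section 2. Let $F_n$ be the free group on $x_1,\dots,x_n$. The *coefficients* of $w\in\Gamma*F_n$ are the nontrivial elements of $\Gamma$ in its normal form.

**Theorem B.** *Let $\Gamma$ be a cocompact lattice in $G$, with the word length of a finite generating set. There is a constant $C$ with the following property. For all $r,n\ge1$, there are $\gamma_1,\dots,\gamma_n\in\Gamma$ of length at most $C(r+\log n)$ such that $w(\gamma_1,\dots,\gamma_n)\ne e$ for every nontrivial $w\in\Gamma*F_n$ whose coefficients have length at most $r$.*

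The statement in [V1] omits the dependence on $n$, and the proof there treats $n=1$. The term $\log n$ is necessary, because the $\gamma_i$ must be distinct.

*Proof.* Say that $b\in\Gamma$ is *free from* $E\subset\Gamma$ if $w(b)\neq e$ for every nontrivial $w\in\Gamma*\langle z\rangle$ with coefficients in $E$. The plan is to conjugate all of $B_r\setminus\{e\}$ close to a single rank-one nilpotent matrix, where one of finitely many fixed elements is free from it.

Fix a metric on $\mathbb P(M_d(K))$, and let $\mathcal N$ be the compact subset of rank-one nilpotent matrices. The letter $C$ denotes constants independent of $r$ and $n$, which may grow from line to line.

**Step 1.** *There are $\eta>0$ and a finite set $S\subset\Gamma$ with the following property. If a symmetric set $E\subset\Gamma$ lies in the $\eta$-ball about a point of $\mathcal N$, then some $b\in S$ is free from $E$.*

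Let $\nu\in\mathcal N$ have image $p$ and kernel $H$, so that $p\subset H$. By Lemma 2, choose a basis in which the corners of $\nu$ are nonzero. Then $p\not\subset H_\pm$ and $p_\pm\not\subset H$. By Lemma 1(a), the sets $Z(p,H),Z_+,Z_-$ have pairwise disjoint open neighbourhoods $W,W_+,W_-$.

Lemma 3 gives $b\in\Gamma$ with $b^mW\subset W_+\cup W_-\subset X\setminus W$ for all $m\ne0$. Lemma 1(b), with both pairs equal to $(p,H)$, gives an open neighbourhood $O$ of $\nu$ such that $y(X\setminus W)\subset W$ whenever $y,y^{-1}\in O\cap G$.

It follows that $b$ is free from every symmetric $E\subset O\cap\Gamma$. Indeed, after conjugation by a large power of $z$, a nontrivial word with coefficients in $E$ begins and ends with nonzero powers of $z$. Its value at $b$ then maps $W$ into $X\setminus W$.

Finally, cover $\mathcal N$ by finitely many such sets $O$. Let $S$ consist of the corresponding elements $b$, and let $\eta$ be a Lebesgue number of the cover.

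**Step 2.** *Let $E=B_r\setminus\{e\}$, and represent its elements by matrices of norm one in the standard basis. There is a matrix $k$, in a compact subset of $\mathrm{GL}_d(K)$ independent of $r$, such that*
$$|(k^{-1}hk)_{d1}|\ge e^{-Cr}\qquad\text{for all }h\in E.$$

For $s\in K$, let $k(s)=I+(s^{n_{ij}})_{i,j}$, where the $n_{ij}$ are distinct powers of $d+1$. Put
$$q_h(s)=\big(\operatorname{adj}(k(s))\,h\,k(s)\big)_{d1}.$$
These polynomials have degree at most some $D=D(d)$. The substitution $y_{ij}=s^{n_{ij}}$ sends distinct monomials of degree at most $d$ to distinct powers of $s$. By Lemma 2, the kernel of the linear map $h\mapsto q_h$ therefore consists exactly of the scalars.

Since $\Gamma$ is discrete, the norm-one representatives of $\Gamma\setminus\{e\}$ stay a positive distance from the scalars. So the largest coefficient of $q_h$ is bounded below in absolute value, uniformly over these $h$.

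Fix a compact disc about $0$ on which $k(s)$ is invertible. Since $|E|\le e^{Cr}$, this disc contains $D|E|+1$ points at mutual distances at least $e^{-Cr}$. By Lagrange interpolation, and after increasing $C$, each $h\in E$ satisfies $|q_h(s)|<e^{-Cr}$ at no more than $D$ of these points. Some point $s$ is therefore good for all $h\in E$. Take $k=k(s)$, and note that $|\det k|$ is bounded.

**Step 3.** *Some element of length at most $Cr$ is free from $E=B_r\setminus\{e\}$.*

Let $a=\operatorname{diag}(t,1,\dots,1,t^{-1})$ in the standard basis. By cocompactness, write $ka^jk^{-1}=y_jc_j$, with $y_j\in\Gamma$, $y_0=e$, and $c_j$ in a fixed compact subset of $G$. The elements
$$y_j^{-1}y_{j+1}=c_j\,kak^{-1}\,c_{j+1}^{-1}$$
lie in a fixed compact, hence finite, subset of $\Gamma$. Thus $|y_m|\le Cm$.

The element $u=c_mk$ lies in a fixed compact subset of $\mathrm{PGL}_d(K)$, and
$$y_m^{-1}hy_m=u\,\big(a^{-m}\,k^{-1}hk\,a^m\big)\,u^{-1}.$$
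For $h\in E$, the entries of $k^{-1}hk$ are uniformly bounded. The map $M\mapsto a^{-m}Ma^m$ multiplies the $(d,1)$ entry by $t^{2m}$, and every other entry by a scalar of absolute value at most $|t|^m$. By Step 2, the matrix in parentheses is proportional to $E_{d1}+O(e^{Cr}|t|^{-m})$.

Hence, for some $m\le Cr$, the symmetric set $y_m^{-1}Ey_m$ lies in the $\eta$-ball about $uE_{d1}u^{-1}\in\mathcal N$. By Step 1, some $b\in S$ is free from it. Then $y_mby_m^{-1}$ is free from $E$ and has length at most $Cr$.

**Step 4.** *Several variables.*

The group $\Gamma$ has exponential growth. Indeed, take an $\{e,h\}$-triple with $h\ne e$. Then $g$ and $hg$ map $W_+\cup hW_+$ into its disjoint subsets $W_+$ and $hW_+$, so they generate a free semigroup.

Thus $|B_R|\ge n|B_r|$ for some $R\le C(r+\log n)$. Choose greedily $s_1,\dots,s_n\in B_R$ with $s_i\notin B_rs_j$ for $i\ne j$. Substitute $x_i=s_izs_i^{-1}$ in a nontrivial word with coefficients in $B_r$. Between consecutive powers of $z$ we get elements $s_i^{-1}hs_j$ with $h\in B_r$, where $i\neq j$ or $h\ne e$. None of these is trivial. The result is therefore a nontrivial word with coefficients in $B_{r+2R}$.

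By Step 3, some $\gamma$ of length at most $C(r+2R)$ is free from $B_{r+2R}\setminus\{e\}$. Take $\gamma_i=s_i\gamma s_i^{-1}$. ∎
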